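\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\nS}{{\bf n}\cdot{\bf S}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Classification of the topological phases of longitudinally driven \\ Lieb and Kagome waveguide lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fully gapped Floquet phases of longitudinally driven Lieb and Kagome lattices are determined, in the tight-binding model, for arbitrary periodic driving. A phase is labeled by three winding numbers, which count the protected edge modes in the three gaps. The in-phase driven Lieb lattice is shown to obey a parity rule at every amplitude and frequency: the two gaps bordering its flat band have the same odd winding number, and the third gap has an even one. Every triple allowed by this rule occurs. For the in-phase driven Kagome lattice, and for the Lieb lattice with arbitrarily small relative sublattice motion, every triple of integers occurs. All of these phases are obtained with nearly flat bands and with one bound on the displacement, tilt and curvature of the waveguides. Without the curvature bound, every allowed set of Chern numbers occurs at every pitch. Finally, the parity rule is extended to bipartite lattices whose inversion symmetry preserves the two classes of sites.
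\end{abstract}
\maketitle

\section{Introduction}

Photonic topological insulators carry light along their boundary in modes that cannot be removed by defects. They were proposed in \cite{HR}, observed with microwaves in \cite{Wang}, and realized at optical frequencies in a honeycomb array of helical waveguides \cite{Rechtsman}. In such an array the propagation distance acts as time, so a periodic bending of the guides is a periodic drive. The net number of edge modes in each gap is then a winding number, which can be nonzero even if all Chern numbers vanish \cite{Rudner}.

Lattices with three sites per unit cell have been studied for several particular drives. Circular driving of the Lieb lattice opens topological gaps on both sides of a flat band \cite{Bandres,Mikami,Long}, and circular driving of the Kagome lattice produces a number of Chern phases \cite{Mikami,Du}. Ablowitz and Cole \cite{AC19}, building on \cite{AC17}, derived tight-binding models for both lattices in which the sublattices move independently. They computed Floquet bands and Chern numbers numerically for six driving patterns. For the Lieb lattice they found nonzero Chern numbers under in-phase rotation, and found phases with vanishing Chern numbers when the sublattices move differently.

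Other work has aimed at designing a chosen phase. An anomalous phase can be produced by shaking a honeycomb lattice \cite{Quelle}, or by pulsing selected bonds of a Kagome lattice \cite{Karle}. Large Chern numbers, and arbitrarily many edge modes, have been obtained in two-band models by switching the hopping amplitudes \cite{Xiong,Zhou}. The lattice geometry is known to restrict the effective couplings that shaking can create \cite{Verdeny}. More generally, a set of driven interactions can simulate any Hamiltonian in the Lie algebra it generates \cite{Onorati}. To our knowledge, these results leave open which phases a Lieb or Kagome array can reach by bending its waveguides, and which it cannot.

In this work we answer that question for the models of \cite{AC19}. The answer is given in Table~\ref{tab}. It has two parts: an obstruction valid for every drive (Theorem~\ref{th1}), and a proof that there is no other obstruction (Theorems~\ref{th2} and \ref{th3}). All results are analytical.

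Several ingredients come from earlier work. The symmetry behind the flat band is the combination of particle-hole and inversion symmetry used for static lattices in \cite{Chen}. Stiefel--Whitney classes were applied to band theory in \cite{Ahn}. They were recently used to count Dirac cones of gapless Floquet operators with a different symmetry, of time-reversal type \cite{Karle}. Generating functions of a parameter by Lie brackets is the basic idea of ensemble control \cite{LK}. The way we undo an evolution is adapted from the self-correcting gate sequences of \cite{Sard,BG}.

\subsection{Paraxial Wave Equation}

In dimensionless variables, a low-power beam satisfies
\begin{equation}
i\psi_z+\nabla^2\psi-V({\bf r},z)\psi=0 .
\label{paraxial}
\end{equation}
The potential consists of identical wells arranged on three sublattices $j=a,b,c$. The well of a site $p$ on sublattice $j$ is centered at ${\bf r}_p+\bh_j(z)$, where $\bh_j$ is smooth and has period (pitch) $T$. In the frame of the $b$ sublattice, its motion appears as the vector potential
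\begin{equation}
\bA(z)=-\tfrac12\bh_b'(z).
\end{equation}
Thus $\bA$ measures the tilt of the guides and $\bA_z$ their curvature. The driving is called \emph{in-phase} if $\bh_a=\bh_b=\bh_c$.

\section{Tight-binding Approximation}

For deep wells, Eq.~(\ref{paraxial}) is modeled in \cite{AC19} by
\begin{equation}
i\frac{d\psi_p}{dz}+(\bh_j-\bh_b)\cdot\bA_z\,\psi_p
+\sum_{p'}J(\bv+\bh_{j'}-\bh_j)e^{i\bv\cdot\bA}\psi_{p'}=0 .
\label{tb}
\end{equation}
The sum is over the nearest neighbors $p'$ of $p$. Here $j'$ is the sublattice of $p'$ and $\bv={\bf r}_{p'}-{\bf r}_p$. Our theorems concern this discrete system.

We assume that $J$ is real, even, real analytic, and nonzero on the bond vectors. For the Lieb lattice with relative motion we also assume $\partial_xJ(1,0)\ne0$. Appendix~\ref{appA} checks these conditions for the circular waveguides of \cite{AC19}.

\subsection{Lieb and Kagome Bloch matrices}

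The $ab$ bonds are $\pm\bv_1$ and the $bc$ bonds are $\pm\bv_2$. For the Lieb lattice $\bv_1=(1,0)$ and $\bv_2=(0,1)$. For the Kagome lattice $\bv_{1,2}=(\sqrt3/2,\pm1/2)$, and there are also $ac$ bonds $\pm\bv_3$, with $\bv_3=\bv_1-\bv_2$. We write $k_l=\bk\cdot\bv_l$, $A_l=\bA\cdot\bv_l$ and $J_l=J(\bv_l)$.

It will suffice to let $a$ and $c$ move together, so that $\bh_a=\bh_c=\bh_b+\bD$. There are three cases:
\begin{itemize}
\item[I.] Lieb lattice, in-phase ($\bD=0$);
\item[II.] Lieb lattice, with relative motion $\bD(z)$;
\item[III.] Kagome lattice, in-phase ($\bD=0$).
\end{itemize}

For Bloch waves $\psi_p=\phi_j(z)e^{i\bk\cdot{\bf r}_p}$, Eq.~(\ref{tb}) becomes $\phi'=iM\phi$. The Hermitian matrix $M$ has entries
\begin{align}
M_{ab}&=\sum_\pm J(\pm\bv_1-\bD)e^{\pm i(k_1+A_1)},\nonumber\\
M_{cb}&=\sum_\pm J(\pm\bv_2-\bD)e^{\pm i(k_2+A_2)},\label{M}\\
M_{aa}&=M_{cc}=\bD\cdot\bA_z,\qquad M_{bb}=0.\nonumber
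\end{align}
The remaining entry is $M_{ac}=0$ for Lieb and $M_{ac}=2J_3\cos(k_3+A_3)$ for Kagome.

The Brillouin zone (BZ) is the torus $0\le k_1,k_2\le\pi$. Shifting $k_l$ by $\pi$ conjugates $M$ by $D_l$, where
\begin{equation}
D_1={\rm diag}(-1,1,1),\qquad D_2={\rm diag}(1,1,-1).
\end{equation}
We call any matrix function with this property \emph{covariant}. Conjugation by $G={\rm diag}(e^{ik_1},1,e^{ik_2})$ makes a covariant function periodic. Topological invariants are evaluated after this conjugation.

\subsection{Winding numbers}

Let $U(\bk,z)$ solve $U_z=iMU$ with $U(\bk,0)=I$. The eigenvalues $e^{-i\alpha T}$ of $U(\bk,T)$ define the Floquet exponents $\alpha$. If $\alpha$ lies in a gap, write $U(\bk,T)=e^{-iTH_\alpha}$, with the spectrum of $H_\alpha$ in $(\alpha-2\pi/T,\alpha)$. Then $V_\alpha=U(\bk,z)e^{izH_\alpha}$ is a loop in $z$. The winding number of the gap is $W_\alpha=W[V_\alpha]$, where
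\begin{equation}
W[V]=\frac1{24\pi^2}\int_{{\rm BZ}\times S^1}{\rm tr}\,(V^{-1}dV)^3 .
\end{equation}

We use the following standard facts \cite{Rudner,Carpentier}. The integer $W$ is a homotopy invariant and is additive under products. With a suitable orientation,
\begin{equation}
W[e^{2\pi isP}]=C[P],\qquad 0\le s\le1,
\label{WC}
\end{equation}
for any family of orthogonal projectors $P(\bk)$ with Chern number $C[P]$. Hence $W_\alpha$ increases by the Chern number of each band that $\alpha$ passes.

A drive is \emph{fully gapped} if its three bands are separated by three gaps. Its phase is the triple $(W_-,W_+,W_\pi)$ of winding numbers, listed in order of increasing $\alpha$. Below, these gaps always lie just under the central band, just over it, and around $\pi/T$. The Chern numbers, from the bottom band up, are
\begin{equation}
(C_1,C_2,C_3)=(W_--W_\pi,\;W_+-W_-,\;W_\pi-W_+).
\label{chern}
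\end{equation}

\section{Linear Floquet Bands}

\begin{table}[ht]
\caption{All fully gapped phases. Allowing the three sublattices to move independently cannot enlarge the last two rows.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Case & Winding numbers & Chern numbers\\ \hline
I & $W_-=W_+$ odd, $W_\pi$ even & $(-C,0,C)$, $C$ odd\\
II & all of $\mathbb Z^3$ & all with zero sum\\
III & all of $\mathbb Z^3$ & all with zero sum
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Lieb Floquet bands for in-phase driving}
\label{secLieb}

\begin{theorem}\label{th1}
For every in-phase periodic driving of the Lieb lattice, $\alpha=0$ is a Floquet exponent at every $\bk$. If this flat band is isolated, then $W_-=W_+$ is odd. If in addition $\pi/T$ lies in a gap, then $W_\pi$ is even.
\end{theorem}

\emph{Proof.} Let $E_{ij}$ denote the matrix units, and put
\begin{gather*}
S_1=E_{ab}+E_{ba},\qquad S_2=E_{bc}+E_{cb},\\
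S_3=-i(E_{ac}-E_{ca}).
\end{gather*}
These are spin-1 matrices: $[S_1,S_2]=iS_3$, and cyclically. In case I,
\begin{equation}
M=2J_1\cos(k_1+A_1)S_1+2J_2\cos(k_2+A_2)S_2 .
\end{equation}
Let $u(\bk,z)\in SU(2)$ solve the same evolution equation with $S_l$ replaced by $\sigma_l/2$, where $\sigma_l$ are the Pauli matrices. Then $U$ is the spin-1 image of $u$.

Write $u(\bk,T)=e^{-i\theta{\bf n}\cdot\bm\sigma/2}$ with $0\le\theta\le2\pi$ and $|{\bf n}|=1$. Then
\begin{equation}
U(\bk,T)=e^{-i\theta\,\nS},
\end{equation}
so the exponents are $0$ and $\pm\theta/T$. This proves the first claim.

Suppose the flat band is isolated. Then $0<\theta<2\pi$, so $\theta$ and ${\bf n}$ are unique and continuous. Shifting $k_1$ by $\pi$ conjugates $u$ by $\sigma_2$, and shifting $k_2$ by $\pi$ conjugates it by $\sigma_1$. These conjugations act on the $\sigma_l$ as $D_1$ and $D_2$ act on the $S_l$. Hence $\theta$ is periodic and $\nS$ is covariant. Let $\Pi_+,\Pi_0,\Pi_-$ be the eigenprojectors of $\nS$ for the eigenvalues $1,0,-1$, and set $C=C[\Pi_+]$.

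We first show that $C$ is odd. The antiunitary map
\begin{equation}
\Theta(\phi_a,\phi_b,\phi_c)=(\phi_a^*,-\phi_b^*,\phi_c^*)
\end{equation}
squares to one, commutes with $D_1$ and $D_2$, and anticommutes with every $S_l$. It preserves the range of $\Pi_0$ and exchanges the ranges of $\Pi_\pm$. Therefore $C[\Pi_0]=0$ and $C[\Pi_-]=-C$.

The vectors fixed by $\Theta$ form a real vector bundle $\mathcal E$ over the BZ, with transition matrices $D_1,D_2$. It is the sum of three line bundles, one for each sublattice. The $b$ line is trivial, the $a$ line is a M\"obius band along $k_1$, and the $c$ line is a M\"obius band along $k_2$. Let $x_1,x_2$ be the corresponding generators of $H^1({\rm BZ};\mathbb Z_2)$. The Whitney product formula \cite{MS} gives the total Stiefel--Whitney class
\begin{equation}
w(\mathcal E)=(1+x_1)(1+x_2),\qquad w_2(\mathcal E)=x_1x_2\ne0 .
\end{equation}

We also have $\mathcal E=\mathcal E_0\oplus\mathcal E'$, where $\mathcal E_0$ is the real line in the range of $\Pi_0$. The map $\phi\mapsto\phi+\Theta\phi$ identifies the range of $\Pi_+$, viewed as a real bundle, with $\mathcal E'$. Thus $w_1(\mathcal E')=0$ and $w_2(\mathcal E')=C$ mod 2. The product formula now gives $w_2(\mathcal E)=C$ mod 2, so $C$ is odd.

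Next consider the loop $V=U(\bk,z)e^{iz\theta\nS/T}$. It commutes with $\Theta$, so it is a loop of orthogonal maps of $\mathcal E$. By Lemma~\ref{even} of Appendix~\ref{appB}, $N_0=W[V]$ is even.

For $\alpha$ just above zero, $TH_\alpha=\theta\,\nS-2\pi\Pi_+$. Equation~(\ref{WC}) gives $W_+=N_0-C$, which is odd. Since $C[\Pi_0]=0$, we have $W_-=W_+$.

If $\pi/T$ lies in a gap, then either $\theta<\pi$ everywhere or $\theta>\pi$ everywhere. In the first case $TH_{\pi/T}=\theta\,\nS$ and $W_\pi=N_0$. In the second case $TH_{\pi/T}=\theta\,\nS-2\pi(\Pi_+-\Pi_-)$ and $W_\pi=N_0-2C$. Both values are even. \eop

The theorem places no restriction on the shape, amplitude or pitch of the path, and it allows elliptical guides ($J_1\neq J_2$). It shows that the nonzero Chern numbers computed in \cite{AC19} for in-phase rotation are unavoidable: no in-phase drive gives a fully gapped phase with vanishing Chern numbers. Relative motion is therefore necessary for phases such as the anomalous one found there with a $\pi$-offset.

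\subsection{Attainable Lieb and Kagome Floquet bands}

We now show that every entry of Table~\ref{tab} occurs.

\begin{theorem}\label{th2}
Fix one of the cases I--III, a length $\rho>0$ and an integer $d\ge2$. There is a constant $B$ with the following property. For every triple $(W_-,W_+,W_\pi)$ in the corresponding row of Table~\ref{tab}, and every $\epsilon>0$, there is a smooth periodic drive such that:
\begin{enumerate}
\item[(i)] it is fully gapped and has these winding numbers;
\item[(ii)] its three bands lie within $\epsilon$ of $\alpha T=-2\pi/3$, $0$ and $2\pi/3$;
\item[(iii)] $|\bh_j|\le\rho$ and $|A_1|,|A_2|\le2\pi$, and the derivatives of $\bh_j$ of orders $1,\dots,d$ are bounded by $B$.
\end{enumerate}
\end{theorem}

The constant $B$ depends neither on the triple nor on $\epsilon$. A more complicated phase may need a longer pitch, but it never needs sharper bends. By (ii), the three gaps can be made nearly as wide as the Floquet zone permits.

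The pitch cannot be prescribed in Theorem~\ref{th2}. If $T\max\|M\|<\pi$, then $-1$ is never an eigenvalue of $U(\bk,z)$, and so $W_\pi=0$. The Chern numbers, however, are not limited by the pitch.

\begin{theorem}\label{th3}
Fix one of the cases I--III, $\rho>0$ and any $T>0$. Every triple of Chern numbers in the corresponding row of Table~\ref{tab} is attained by a smooth, fully gapped drive of pitch $T$ with $W_\pi=0$, $|\bh_j|\le\rho$ and $|A_1|,|A_2|\le2\pi$.
\end{theorem}

In Theorem~\ref{th3} the gaps may be small, and no uniform bound on the curvature is claimed.

Both proofs start by writing down an ideal evolution in the desired phase. We do this here. Appendix~\ref{appC} then shows that bent waveguides approximate it.

For Chern numbers $(C_1,C_2,C_3)$ allowed by the table, we need covariant, mutually orthogonal, rank-one projectors $P_1,P_2,P_3$ with $C[P_l]=C_l$.

In cases II and III, recall that a complex vector bundle on a two-torus is determined by its rank and Chern number. A sum of three line bundles with $C_1+C_2+C_3=0$ is therefore trivial. A unitary trivialization provides the projectors.

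In case I we take the eigenprojectors of $\nS$, with
\begin{equation}
{\bf n}\propto(\cos mk_1,\ \cos k_2,\ \sin mk_1\sin k_2),\qquad m\ \text{odd}.
\end{equation}
The vector on the right never vanishes, and $\nS$ is covariant. For $m=1$, the point $(0,0,1)$ has two preimages in $[0,2\pi)^2$, both with the same orientation. Hence ${\bf n}$ has degree $\pm2$ on this larger torus. The top spin-1 eigenspace has Chern number equal, up to sign, to twice the degree \cite{Berry}. Since the larger torus covers the BZ four times, $C_3=\pm1$. Replacing $k_1$ by $mk_1$ multiplies $C_3$ by $m$, so every odd value is obtained.

Given $(W_-,W_+,W_\pi)$, choose projectors with the Chern numbers (\ref{chern}) and set $F=P_3-P_1$. Let $F_0$ be the same matrix built for the Chern numbers $(-1,0,1)$ in case I, and for $(0,-1,1)$ in cases II and III. Put $q=W_\pi/2$ in case I and $q=W_\pi$ otherwise. The ideal evolution, with $s=z/T$, is
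\begin{equation}
U_*(\bk,s)=e^{2\pi isqF_0}\,e^{-2\pi isF/3},\qquad 0\le s\le1 .
\label{target}
\end{equation}
Its endpoint is $e^{-2\pi iF/3}$, which has flat bands at $\alpha T=-2\pi/3,0,2\pi/3$. The loop belonging to the gap at $\pi/T$ is $e^{2\pi isqF_0}$. By (\ref{WC}) its winding number is $W_\pi$. The other two winding numbers then follow from (\ref{chern}).

\section{Defect Barrier}

The consequences for a boundary follow from the bulk-edge correspondence \cite{Rudner,SSB}. On a half-plane, count the edge branches that cross a value $\alpha$ in a bulk gap, weighting each by the sign of its slope. The total is $W_\alpha$, up to a sign fixed by the orientation of the edge. Graf and Tauber \cite{GT} proved the equality of bulk and edge indices without translation invariance, which covers defects and weak disorder.

In particular, a barrier made of finitely many missing guides changes the generator by an operator of finite rank. The monodromy operator then changes by a compact operator. The edge spectrum that fills a gap with $W_\alpha\neq0$ therefore survives.

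By Theorem~\ref{th1}, an in-phase driven Lieb lattice with an isolated flat band always has an odd, and hence nonzero, net number of edge modes on each side of that band. A weak $ac$ coupling would bend the flat band, but it cannot change these numbers unless a gap closes. By Theorem~\ref{th2}, a Kagome lattice can be given any net number of edge modes, in either direction, independently in each gap. Note that $W_\alpha$ is a net count. Additional counter-propagating pairs, like the bi-directional modes seen in \cite{AC19}, are not excluded.

\section{Conclusions}

The fully gapped phases of the driven Lieb and Kagome tight-binding models were classified. The only restriction is the parity rule for the in-phase driven Lieb lattice. It comes from the positions of the three sites in the unit cell, and an arbitrarily small relative motion of the sublattices removes it. All other phases are attained with smooth waveguides that obey one bound on displacement, tilt and curvature. Appendix~\ref{appD} gives the corresponding parity rule for other bipartite lattices.

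The construction does not provide a numerical value for $B$ or an estimate of the required pitch, and the drives it produces are not optimized. Radiation losses and nonlinearity lie outside the linear model (\ref{tb}). Finding short drives for a given phase, and testing them in Eq.~(\ref{paraxial}), are natural next steps.

\appendix

\section{Tight-binding Model Coefficients}
\label{appA}

For circular Gaussian guides of width $\sigma$ and depth $V_0^2$, the coefficient of \cite{AC19} is $J(\bv)=f(r)e^{-V_0r^2/(4\sigma)}$, where $r=|\bv|$ and
\[
f(r)=\frac{V_0^3\sigma}{1+\sigma V_0}\Big(2e^{-\frac{V_0r^2}{4\sigma(1+\sigma V_0)}}-1\Big)+\frac{V_0^2r^2}{4\sigma^2}.
\]
This is real, even and analytic in $\bv$. Moreover,
\[
f(1)>\frac{V_0^2(1-4\sigma^2)}{4\sigma^2},\qquad f'(1)<\frac{V_0^2}{2\sigma^2}.
\]
If $V_0(1-4\sigma^2)\ge4\sigma$, these inequalities give $f(1)>0$ and $f'(1)<V_0f(1)/(2\sigma)$. Thus $J$ is positive and has negative radial derivative at $r=1$. The condition holds for the values $V_0^2=45$ and $\sigma=0.3$ used in \cite{AC19}.

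\section{Parity of Winding Numbers}
\label{appB}

\begin{lemma}\label{even}
Suppose the Bloch bundle is the complexification of a real bundle $\mathcal E$. If $V$ is a loop of orthogonal maps of $\mathcal E$, then $W[V]$ is even.
\end{lemma}

\emph{Proof.} Take two copies of $\mathcal E$ over ${\rm BZ}\times{\rm disk}$ and glue them along the boundary circle by $V$. This gives a real bundle $\mathcal F$ over ${\rm BZ}\times S^2$. The clutching formula for the Chern character \cite{BS} states that $\int{\rm ch}_2(\mathcal F\otimes\mathbb C)=\pm W[V]$.

For a complexified real bundle $2c_1=0$. The cohomology of the base has no torsion, so $c_1=0$ and $\int c_2(\mathcal F\otimes\mathbb C)=\mp W[V]$. Modulo 2 we have \cite{MS}
\[
c_2(\mathcal F\otimes\mathbb C)=w_4(\mathcal F\oplus\mathcal F)=w_2(\mathcal F)^2 .
\]
The group $H^2({\rm BZ}\times S^2;\mathbb Z_2)$ is spanned by the top classes of the two factors. Each has square zero, and squaring is additive modulo 2. Hence $w_2(\mathcal F)^2=0$. \eop

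\section{Construction of the Driving Functions}
\label{appC}

This appendix proves Theorems~\ref{th2} and \ref{th3}.

\subsection{Evolutions and segments}

Let $\mathfrak s$ be the complex span of $S_1,S_2,S_3$ in case I, and $\mathfrak{sl}(3,\mathbb C)$ in cases II and III. Let $\mathfrak g$ be the real Lie algebra of continuous, covariant, anti-Hermitian functions $X(\bk)\in\mathfrak s$. We give it the norm $\|X\|=\max_\bk\|X(\bk)\|$.

Winding numbers depend on the whole evolution and not only on its endpoint. We therefore work in the simply connected Banach--Lie group $\mathcal G$ with Lie algebra $\mathfrak g$. An element of $\mathcal G$ is a continuous covariant path $U(\bk,s)$ that starts at $I$ and takes values in the spin-1 rotation group (case I) or in $SU(3)$. Two paths are identified if they are homotopic with fixed endpoint. The element $e^X$ is the path $e^{sX}$, and $U_*$ in (\ref{target}) belongs to $\mathcal G$.

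Two elements $g,g'$ are close if $g'=ge^X$ with $\|X\|$ small. A sufficiently small change of this kind moves the bands only slightly and deforms the loops $V_\alpha$ continuously. It therefore preserves open gaps and their winding numbers.

The maps $\Ad(g)X=gXg^{-1}$ are isometries of $\mathfrak g$. For a fixed number of factors with $\|X_l\|\le\eta$, the Baker--Campbell--Hausdorff formula \cite{Bourbaki} gives
\begin{equation}
\prod_le^{X_l}=\exp\Big(\sum_lX_l+O(\eta^2)\Big).
\label{bch}
\end{equation}

A \emph{segment} of length $\tau$ is a smooth pair $(\bh_b,\bD)$ on $[0,\tau]$ that vanishes near both ends and satisfies
\begin{equation}
|\bh_b|,|\bD|\le\rho/2,\quad |A_1|,|A_2|\le2\pi,\quad \bD\cdot\bA_z=0 .
\label{seg}
\end{equation}
In cases I and III we require $\bD=0$. The last condition in (\ref{seg}) makes $M$ traceless, so $iM\in\mathfrak g$ and each segment defines an element of $\mathcal G$. Joining segments multiplies these elements. Repeating a segment gives a smooth drive of pitch $\tau$. We write $\mathcal R(\tau)$ for the closure of the set of elements defined by segments of length $\tau$.

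\subsection{The Lie algebra}

Let $\mathcal V\subset\mathfrak g$ be the real span of the functions $iM$ obtained from constant $\bA$ and constant $\bD$, with $|\bD|\le\rho/2$ (and $\bD=0$ in cases I and III). This space has finite dimension.

\begin{lemma}\label{lie}
The Lie algebra generated by $\mathcal V$ is dense in $\mathfrak g$.
\end{lemma}

\emph{Proof.} Let $\mathcal L$ be its complexification, and put $\xi=e^{ik_1}$, $\zeta=e^{ik_2}$. Call $\xi^m\zeta^nY$ a \emph{term} if $Y$ is a constant matrix and the product is covariant. The Fourier coefficients of $M$ with respect to $(A_1,A_2)$ are terms, and they generate $\mathcal L$. Brackets of terms are again terms.

Taking $\bD=0$ shows that $\xi^{\pm1}S_1$ and $\zeta^{\pm1}S_2$ lie in $\mathcal L$. Their brackets give $\xi^{\pm1}\zeta^{\pm1}S_3$ for all four choices of sign. Applying $\ad(\xi^{\pm1}S_1)$ twice to a multiple of $S_3$ multiplies it by $\xi^{\pm2}$. Likewise, applying $\ad(\zeta^{\pm1}S_2)$ twice multiplies it by $\zeta^{\pm2}$. Hence $\mathcal L$ contains every term proportional to $S_3$. One more bracket gives every term proportional to $S_1$ or $S_2$.

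Let $(\mu_1,\mu_2,\mu_3)=(\xi,\zeta,\xi\zeta)$, and let $\mu$ be one of $1,\xi^{\pm2},\zeta^{\pm2}$. Then $\mathcal L$ is invariant under
\[
\sum_{l=1}^3\ad(\mu\mu_lS_l)\,\ad(\mu_l^{-1}S_l)=\mu\,\Omega,\qquad\Omega=\sum_{l=1}^3(\ad S_l)^2 .
\]
Under the $S_l$, the space $\mathfrak{sl}(3,\mathbb C)$ splits into an irreducible spin-1 part and an irreducible spin-2 part. The Casimir operator $\Omega$ equals 2 on the first and 6 on the second, so $\Omega^{-1}=(8-\Omega)/12$ also preserves $\mathcal L$. Thus $\mathcal L$ is invariant under multiplication by $\xi^{\pm2}$ and $\zeta^{\pm2}$. It follows that $\mathcal L$ contains every term whose matrix lies in the Lie algebra $\mathfrak s'$ generated by the matrices of the Fourier coefficients.

In case I, $\mathfrak s'=\mathfrak s$. In case III there is the additional coefficient $\xi\zeta^{-1}J_3(E_{ac}+E_{ca})$. In case II there is the coefficient
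\[
\xi\,[J(\bv_1-\bD)E_{ab}+J(\bv_1+\bD)E_{ba}],
\]
and its two amplitudes differ for small nonzero $\bD$ parallel to $\bv_1$. In both cases the new matrix lies outside the span of the $S_l$. Irreducibility of the spin-2 part gives $\mathfrak s'=\mathfrak{sl}(3,\mathbb C)$.

The real algebra thus consists of all trigonometric polynomials in $\mathfrak g$. These are dense by Fej\'er's theorem. \eop

\subsection{Driving without a curvature bound}

\begin{lemma}\label{avg}
There is a constant $c_0$ such that $e^X\in\mathcal R(\tau)$ whenever $X\in\mathcal V$, $\tau>0$ and $\tau\ge c_0\|X\|$.
\end{lemma}

\emph{Proof.} Fix constants $\bA,\bD$. The matrix $M$ is $2\pi$-periodic in $A_1$ and $A_2$. The origin is a convex combination of four translates of $(A_1,A_2)$ by $2\pi\mathbb Z^2$ that lie in $[-2\pi,2\pi]^2$. Let $\bA(z)$ be a step function taking these four values, with these weights as length fractions, so that its mean is zero. Repeat the pattern often enough within $[0,\tau]$ that $\bh_b=-2\int\bA\,dz$ obeys (\ref{seg}).

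Compress the step function slightly, so that it vanishes near the ends, and mollify it. Both operations preserve the zero mean. Switch $\bD$ smoothly off near the jumps and the ends. The result is a segment. Its generator is bounded, and it equals the constant $iM$ outside a set of arbitrarily small length. Duhamel's formula gives $e^{i\tau M}\in\mathcal R(\tau)$.

Let $\mathcal C$ be the convex hull of these constant generators. Since $\mathcal R(\tau)\mathcal R(\tau')\subset\mathcal R(\tau+\tau')$, the Trotter product formula gives $e^{\tau X}\in\mathcal R(\tau)$ for all $X\in\mathcal C$.

By (\ref{M}), the four matrices obtained by shifting $(A_1,A_2)$ by $\{0,\pi\}^2$ sum to zero. Hence $X\in\mathcal C$ implies $-X/3\in\mathcal C$. So $\mathcal C$ contains a ball about the origin in its span $\mathcal V$, and the lemma follows. \eop

\begin{lemma}\label{dense}
Let $K$ belong to the Lie algebra generated by $\mathcal V$. There is a product $w_K(\delta)$ of a fixed number of exponentials of elements of $\mathcal V$, each exponent tending to zero as $\delta\to0^+$, such that
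\begin{equation}
w_K(\delta)=\exp\big(\delta K+o(\delta)\big).
\label{word}
\end{equation}
Consequently, the elements defined by segments are dense in $\mathcal G$.
\end{lemma}

\emph{Proof.} For $K\in\mathcal V$ take $e^{\delta K}$. For sums take products, for positive multiples rescale $\delta$, and for negatives take inverses. For $[K,K']$ take the group commutator of $w_K(\sqrt\delta)$ and $w_{K'}(\sqrt\delta)$. This proves (\ref{word}).

Now $w_K(1/n)^n\to e^K$ as $n\to\infty$. By Lemma~\ref{avg}, $e^K$ is therefore a limit of segments. Such $K$ are dense in $\mathfrak g$ by Lemma~\ref{lie}, and the exponentials generate the connected group $\mathcal G$. \eop

\emph{Proof of Theorem~\ref{th3}.} Take $F=P_3-P_1$ with the desired Chern numbers. By Lemma~\ref{lie}, choose $K$ in the generated algebra with $\|K+iF\|<1/4$. For small $\delta$, Lemma~\ref{avg} allows each of the $n$ factors of $w_K(\delta)$ to be given the length $T/n$. Hence $w_K(\delta)\in\mathcal R(T)$.

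By (\ref{word}), $w_K(\delta)=e^{-i\delta F'}$ with $\|F'-F\|<1/3$ for small $\delta$. The three bands of $F'$ are separated and can be deformed to those of $F$, so they have the desired Chern numbers. The loop belonging to the gap at $\pi/T$ is constant, so $W_\pi=0$. A sufficiently close segment of length $T$ has the same invariants. \eop

\subsection{Undoing an evolution}

Lemma~\ref{avg} uses arbitrarily sharp bends, because it has to cancel the diffraction of straight guides. We now show that a fixed finite set of bends can do this job.

First, there are elements $\gamma_1,\dots,\gamma_N\in\mathcal G$ with
\begin{equation}
{\rm Id}+\sum_{l=1}^N\Ad(\gamma_l)=0\quad\text{on }\mathfrak g .
\label{twirl}
\end{equation}

In cases II and III, let $\mathsf X$ be the cyclic shift on $\mathbb C^3$ and let $\mathsf Z={\rm diag}(1,e^{2\pi i/3},e^{4\pi i/3})$. Both lie in $SU(3)$. The conjugates of a traceless matrix by the nine matrices $\mathsf X^m\mathsf Z^n$, $0\le m,n\le2$, sum to zero. We may therefore take $N=8$ paths ending at $G^{-1}\mathsf X^m\mathsf Z^nG$, with $(m,n)\ne(0,0)$.

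In case I, let $\chi(t)=\max(-1,\min(1,2t))$. For $l=1,2$ define
\[
R_l=\Ad\big(e^{i\pi\chi(\cos k_l)S_l}\big),\qquad R_l'=\Ad\big(e^{i\pi\chi(\sin k_l)S_l}\big).
\]
The exponents lie in $\mathfrak g$ because $\chi$ is odd. Both maps are rotations about the axis $S_l$, and at each $\bk$ at least one of them is a half turn. Thus $({\rm Id}+R_l)({\rm Id}+R_l')$ is four times the projection onto that axis. The product of these operators for $l=1$ and $l=2$ vanishes. Expanding it gives (\ref{twirl}) with $N=15$.

Let $\eta_0>0$ be a small number, depending only on $N$, to be fixed below. By Lemma~\ref{dense} there are $2N$ segments, with elements $g_l$ near $\gamma_l$ and $f_l$ near $\gamma_l^{-1}$, such that
\begin{gather}
\Big\|{\rm Id}+\sum_l\Ad(g_l)\Big\|\le\frac1{4N},\label{near}\\
g_lf_l=e^{Y_l},\qquad\|Y_l\|\le\eta_0 .\nonumber
\end{gather}

\emph{We define $B>0$ to be a bound for the derivatives of $\bh_j$, of orders $1,\dots,d$, on these $2N$ segments.} Let $\Sigma\subset\mathcal G$ be the closure of the elements defined by all segments that obey this bound. It is a closed semigroup containing every $g_l$ and $f_l$.

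\begin{lemma}\label{inv}
If $\eta_0$ is small enough, then each $g_l^{-1}$ lies in $\Sigma$. Moreover, if $e^X\in\Sigma$ and $\|X\|\le\eta_0$, then $e^{-X}\in\Sigma$.
\end{lemma}

\emph{Proof.} Put $\eta=\max_l\|Y_l\|$, $Y=\sum_lY_l$ and $Q=\prod_lg_lf_l$. Since $g_lQf_l=(g_lQg_l^{-1})(g_lf_l)$, Eq.~(\ref{bch}) gives
\[
\prod_lg_lQf_l=\exp\Big(\Big[{\rm Id}+\sum_l\Ad(g_l)\Big]Y+O(\eta^2)\Big)
\]
for any order of the factors. By (\ref{near}), the exponent has norm at most $\eta/4+O(\eta^2)$. This is at most $\eta/2$ when $\eta_0$ is small.

Order the product so that it begins with a chosen $g_l$. It then has the form $g_lf_l'$ with $f_l'\in\Sigma$. Doing this for each $l$ replaces the $f_l$ by elements of $\Sigma$ for which $\eta$ is halved, while the $g_l$ are unchanged. Iterating gives elements of $\Sigma$ that converge to $g_l^{-1}$. This proves the first claim.

For the second claim, (\ref{bch}) and (\ref{near}) give
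\[
e^X\prod_lg_le^Xg_l^{-1}=e^{X'},\qquad\|X'\|\le\tfrac12\|X\| ,
\]
again for small $\eta_0$. The product over $l$ lies in $\Sigma$ by the first claim. Iterating yields $f^{(n)}\in\Sigma$ with $e^Xf^{(n)}\to I$. Hence $e^{-X}\in\Sigma$. \eop

\subsection{Driving with a curvature bound}

\begin{lemma}\label{all}
$\Sigma=\mathcal G$.
\end{lemma}

\emph{Proof.} The set $\mathcal Q=\Sigma\cap\Sigma^{-1}$ is a closed subgroup. By Lemma~\ref{inv}, it contains every element of $\Sigma$ that is close to $I$. By the Trotter formula,
\[
\mathfrak q=\{X\in\mathfrak g:\ e^{tX}\in\mathcal Q\ \text{for all real }t\}
\]
is a closed linear subspace of $\mathfrak g$.

Take any segment $(\bh_b,\bD)$, however sharply bent. For $0\le s\le1$ the pair $(s\bh_b,s\bD)$ is also a segment. Let $g(s)$ be its element, and put $X(s)=g(s)^{-1}g'(s)$.

The element $g(0)$ describes straight guides. It is a power of the element of a very short straight segment, so $g(0)\in\mathcal Q$. For small $s$ the scaled segment obeys the bound $B$. Then $g(0)^{-1}g(s)$ lies in $\Sigma$ and is close to $I$. Thus $g(s)\in\mathcal Q$ for all small $s$. Since
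\[
\big[g(s)^{-1}g(s+t/n)\big]^n\to e^{tX(s)}\quad\text{as }n\to\infty,
\]
we obtain $X(s)\in\mathfrak q$ for all small $s>0$.

Because $J$ is analytic, the matrix (\ref{M}) is real analytic in $s$, uniformly in $\bk$ and $z$. Hence $X(s)$ is a real analytic function on $[0,1]$ with values in $\mathfrak g$. A continuous linear functional that vanishes on $\mathfrak q$ vanishes on $X(s)$ for small $s$, and therefore for all $s$. By the Hahn--Banach theorem, $X(s)\in\mathfrak q$ on all of $[0,1]$.

Finally, $g(1)$ is the limit of the ordered products
\[
g(0)\,e^{X(1/n)/n}e^{X(2/n)/n}\cdots e^{X(1)/n},
\]
so $g(1)\in\mathcal Q$. Thus $\Sigma$ contains the element of every segment. Lemma~\ref{dense} completes the proof. \eop

\emph{Proof of Theorem~\ref{th2}.} The constant $B$ was chosen before any phase was specified. By Lemma~\ref{all}, some segment obeying this bound is as close as we wish to the element $U_*$ of (\ref{target}). Its periodic repetition satisfies (iii). If the approximation is close enough, it has the winding numbers of $U_*$ and its bands lie within $\epsilon$ of those of $U_*$. This gives (i) and (ii). \eop

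\section{Floquet Bands for Other Bipartite Lattices}
\label{appD}

Consider a periodic planar lattice with $N$ sites per cell, divided into two classes. Suppose that the couplings are real, have finite range, and join only sites of different classes. Suppose also that the lattice translations and the inversion ${\bf r}\to-{\bf r}$ preserve the sites, the couplings and each class. In-phase driving multiplies the coupling along a bond $\bv$ by $e^{i\bv\cdot\bA(z)}$.

Each cell contains four inversion centers, located at the half lattice vectors. Let $\nu$ be the number of them that are occupied by a site. The other sites come in pairs exchanged by inversion, so $\nu=N$ mod 2.

\begin{theorem}
Suppose that an in-phase drive separates all $N$ bands by gaps. Then $\nu\ne2$, the value $\pi/T$ lies in a gap, and $W_\pi$ is even. If $N$ is even, $\alpha=0$ lies in a gap. If $N$ is odd, there is a flat band at $\alpha=0$, and the two gaps bordering it have equal winding numbers. In either case, the winding number at or next to $\alpha=0$ is odd if and only if $\nu\ge3$.
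\end{theorem}

\emph{Proof.} Use Bloch waves $\phi_je^{i\bk\cdot{\bf r}_p}$ as before. Let $\Theta$ be the product of complex conjugation, the permutation of sublattices by inversion, and a change of sign on one class. Conjugation reverses $\bk+\bA$ and inversion restores it, so $\Theta M\Theta=-M$. Also $\Theta^2=1$, because inversion preserves the classes.

A shift of $\bk$ by a reciprocal vector ${\bf b}$ conjugates $M$ by ${\rm diag}(e^{-i{\bf b}\cdot{\bf r}_j})$, and this matrix commutes with $\Theta$. The vectors fixed by $\Theta$ therefore form a real bundle $\mathcal E$, on which $U(\bk,z)$ acts by rotations.

The eigenvalue $-1$ of a rotation has even multiplicity, and the eigenvalue $1$ has multiplicity congruent to $N$ mod 2. Since all eigenvalues of $U(\bk,T)$ are simple, the statements about $\alpha=\pi/T$ and $\alpha=0$ follow. A flat band at zero is invariant under $\Theta$ and so has Chern number zero. Furthermore $\Theta H_{\pi/T}\Theta=-H_{\pi/T}$, so Lemma~\ref{even} shows that $W_\pi$ is even.

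Let $P$ project onto the bands in $(0,\pi/T)$. As in Sec.~\ref{secLieb}, $\mathcal E$ is the sum of the range of $P$, viewed as a real bundle, and a bundle of rank at most one. Hence $w_2(\mathcal E)=C[P]$ mod 2, and $w_1(\mathcal E)=0$ if $N$ is even. The winding number at or next to zero is $W_\pi-C[P]$, so its parity is $w_2(\mathcal E)$.

It remains to compute $w(\mathcal E)$ from the sites. A pair exchanged by inversion contributes a plane bundle whose transition maps are constant rotations. This bundle is trivial. Sites at the four inversion centers contribute line bundles with $w_1=0$, $x_1$, $x_2$ and $x_1+x_2$, respectively.

If $\nu=2$, then $N$ is even and $w_1(\mathcal E)\ne0$, which is a contradiction. If $\nu\le1$, then $w_2(\mathcal E)=0$. If $\nu\ge3$, two or three of the nonzero classes are present. The product of any two distinct nonzero classes is $x_1x_2$. Thus $w_2(\mathcal E)$ is a sum of one or three copies of $x_1x_2$, and is nonzero. \eop

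The Lieb lattice has $\nu=3$. The dice lattice has $\nu=1$, so its winding numbers are all even. This is consistent with the Chern number 2 reported for a shaken dice lattice in \cite{Dice}.

\end{document}
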